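# Dynamical behavior of the entropic force universe without symmetry: the threshold of the Big Rip

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Friedmann phase space of entropic force cosmology, the dark energy epoch can be a saddle point and an entropic epoch can be the final attractor. We prove such a picture for the nonlinear Einstein equations with matter and radiation, on any closed orientable three-manifold and without symmetry. The entropic component is conserved, has zero sound speed and follows the volume-averaged expansion rate. For every small inhomogeneity there is exactly one critical initial Hubble rate, and it leads to de Sitter expansion. Above it the whole space ends simultaneously in a Big Rip. Below it the expansion turns around. The critical rate is a Lipschitz function of the inhomogeneity, and we compute it up to quadratic corrections. Near it, the duration of the dark energy epoch obeys a universal logarithmic law.

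## I. Introduction

The observed acceleration of the universe [1] is usually attributed to a cosmological constant or to another form of dark energy. One alternative ascribes it to the entropy of the horizon. Following Verlinde's description of gravity as an entropic force [2], Easson, Frampton and Smoot [3] proposed the equations ($8\pi G=c=1$)

$$3H^2=\rho+\rho_c,\qquad 3(\dot H+H^2)=-\tfrac12(\rho+3p)+\rho_c,\qquad \rho_c=3c_1H^2+3c_2\dot H. \tag{1}$$

We take $0<c_1<1$ and $c_2>0$. The density $\rho$ contains radiation $\rho_r$, matter $\rho_m$ and a constant dark energy $\rho_d$. As usual, $\Omega_i=\rho_i/3H^2$ and $N=\ln a$.

Aghaei Abchouyeh, Mirza and Sadeghi [4] studied the fixed points of this model for flat Friedmann metrics and reached three conclusions:

1. For suitable $c_1,c_2$, dark energy is the last attractor.
2. Without dark energy, an entropic epoch takes its place.
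3. When both are counted as energy components, dark energy is a saddle point and the entropic epoch is stable.

A varying $\rho_c$ cannot both have pressure $-\rho_c$ and be conserved, so the model has two consistent readings. In the *vacuum* reading, $p_c=-\rho_c$ and energy is exchanged with matter [5,6]. In the *conserved* reading, $p_c$ is fixed by the continuity equation and enters the acceleration equation in the usual way [7–9]. The Friedmann solutions of both are known, and the conserved one has a phantom branch ending in a Big Rip [8,9]. Linear perturbations were treated in [6,8] and, for a related model with a local expansion law, in [10]. A recent comparison with data is given in [11].

To our knowledge, these studies have not been extended to the nonlinear inhomogeneous equations. The extension is not automatic: Ref. [12] reports examples in which inhomogeneity prevents the Big Rip of a phantom fluid. Nonlinear stability without symmetry is known for de Sitter space [13], for power-law inflation [14], and for dust and radiation with a cosmological constant [15,16]. Those theorems describe a neighborhood of one attractor under a local equation of state. Here the pressure depends on $\dot H$, and we have to describe both sides of a saddle point.

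We establish all three conclusions for the full Einstein equations, the first in the vacuum reading and the other two in the conserved reading. The main result is Theorem 3. It determines how the expansion ends for every weakly inhomogeneous universe and every positive initial Hubble rate.

Section II sets up the initial value problem. Section III bounds the inhomogeneities and compares their effect on different expansion histories. Sections IV, V and VI treat the three cases in turn.

## II. Equations of motion without symmetry

Let $M$ be a closed, connected, orientable three-manifold. Such a manifold is parallelizable, so we may fix a global frame $X_1,X_2,X_3$ and a volume form. We write $\|\cdot\|_0$ for the $L^2$ norm, and $\|\cdot\|$ for the Sobolev norm with three $X$-derivatives. The latter controls the $C^1$ norm.

The metric is $g=-dt^2+h(t)$. Tensors are given by their components in an $h$-orthonormal frame $e_i$ that is parallel along $\partial_t$. Let $K$ be the second fundamental form, $\theta=K_{ii}$ and $\gamma_{ijl}=h(\nabla_{e_i}e_j,e_l)$. Let $R_{ij}$ and $R$ be the Ricci and scalar curvatures of $h$. Following Buchert [17], we define

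$$a=\Big(\frac{\mathrm{Vol}(t)}{\mathrm{Vol}(0)}\Big)^{1/3},\qquad \langle F\rangle=\int_M FJ,\qquad H=\frac{\dot a}{a}=\frac{\langle\theta\rangle}{3},$$

where $J$ is the volume density of $h$, normalized to integral one.

Equation (1) does not say how the horizon term acts away from homogeneity, so a choice is needed. We let matter, dark energy and the entropic component move along $\partial_t$. Their total density $\mu=\rho_m+\rho_d+\rho_c$ may depend on position, while their total pressure $P=p_c-\rho_d$ depends only on $t$. In the vacuum reading this is the geodesic dark matter scenario [18], and it corresponds to the unperturbed horizon term of [6]. In the conserved reading it is dark energy with zero sound speed [19].

Radiation is a separately conserved perfect fluid with pressure $\rho_r/3$ and its own four-velocity $u$. We write $\varrho=T^r_{00}$, $\pi_j=-T^r_{0j}$ and $s_{ij}=T^r_{ij}$. The Einstein and continuity equations are

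$$\mathcal C:=\tfrac12(R+\theta^2-|K|^2)-\mu-\varrho=0,\qquad \mathcal M_j:=\nabla_iK_{ij}-\nabla_j\theta+\pi_j=0, \tag{2}$$

$$\dot K_{ij}=-R_{ij}-\theta K_{ij}+\tfrac12(\mu-P)\delta_{ij}+s_{ij},\qquad \dot\mu=-\theta(\mu+P). \tag{3}$$

They imply the Raychaudhuri equation $\dot\theta=-|K|^2-\frac12(\mu+3P)-\varrho$. Its average is

$$3\dot H=\mathcal X-\tfrac32P,\qquad \mathcal X=\langle\theta^2-|K|^2-\tfrac12\mu-\varrho\rangle-9H^2. \tag{4}$$

The two readings of (1) become

$$\text{vacuum:}\qquad P=-\rho_d-3c_1H^2-3c_2\dot H, \tag{5}$$

$$\text{conserved:}\qquad \langle\mu\rangle=\rho_d+\rho_{m0}a^{-3}+3c_1H^2+3c_2\dot H. \tag{6}$$

In (6) we used $\dot\rho_m=-\theta\rho_m$, which gives $\langle\rho_m\rangle=\rho_{m0}a^{-3}$. After $\dot H$ is eliminated by (4), either law expresses $P$ as a smooth function of $a,H,\langle\mu\rangle,\mathcal X$. For (5) this requires $c_2\ne2/3$.

Put $\rho_{r0}=\langle\varrho\rangle_{t=0}$, $\rho_r=\rho_{r0}a^{-4}e^{4\ell}$ and $W=(\ell,u_j)$. If there is no radiation, $W$ is omitted. In terms of $\tilde\ell=\ell-\ln a$, the radiation equations are

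$$3u^\mu\partial_\mu\tilde\ell+u^\mu{}_{;\mu}=0,\qquad u^\mu u_{j;\mu}+(\delta_j^\mu+u_ju^\mu)\partial_\mu\tilde\ell=0 .$$

Multiplying the second by $\delta_{ij}-u_iu_j/(u^0)^2$ gives, for $\tilde W=(\tilde\ell,u_j)$,

$$A^0(u)\,\partial_t\tilde W+A^i(u)\,e_i\tilde W=L(u)[K,\gamma]. \tag{7}$$

Here the matrices $A^\mu$ are symmetric, $A^0$ is positive definite, and $L(u)$ is linear.

We also need the geometric identities

$$\dot e_i=-K_{ij}e_j,\qquad \dot\gamma_{ijl}=\nabla_jK_{il}-\nabla_lK_{ij}-K_{im}\gamma_{mjl}. \tag{8}$$

Let $v_j=\gamma_{iij}$, and let $\simeq$ denote equality up to terms without derivatives of the unknowns. Then

$$R_{ij}-\tfrac12R\delta_{ij}\simeq e_l\gamma_{(ij)l}+e_{(i}v_{j)}-\delta_{ij}e_lv_l,\qquad \dot v_j\simeq e_iK_{ij}-e_j\theta . \tag{9}$$

The terms omitted in (9) are quadratic in $(K,\gamma)$.

**Lemma 1.** *For either law, smooth data satisfying (2) determine a unique maximal smooth solution, which depends continuously on the data. It can end at a finite time only if $\|(e,\gamma,K,\mu,W)\|$ is unbounded.*

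*Proof.* We use a frame reduction in geodesic gauge, as in [20], with an auxiliary vector, as in [21]. Introduce $Z_j$ with

$$\dot Z_j=-2\mathcal M_j,\qquad Z(0)=0,$$

and add $(\mathcal C+\nabla_lZ_l)\delta_{ij}-\nabla_{(i}Z_{j)}$ to the right side of the equation for $K_{ij}$. Treat $\gamma$ and $w=v+Z$ as independent unknowns, with $R_{ij}$ expressed through $\gamma$ and symmetrized. By (8) and (9),

$$\begin{aligned}\dot K_{ij}&\simeq-e_l\gamma_{(ij)l}-e_{(i}w_{j)}+\delta_{ij}e_lw_l,\\ \dot\gamma_{ijl}&\simeq e_jK_{il}-e_lK_{ij},\\ \dot w_j&\simeq-e_iK_{ij}+e_j\theta .\end{aligned} \tag{10}$$

Contracting the right sides with $K_{ij}$, $\frac12\gamma_{ijl}$ and $w_j$ and adding gives

$$-e_l(K_{ij}\gamma_{ijl}+K_{lj}w_j-\theta w_l).$$

Thus (10), (7) and the equations for $e$ and $\mu$ form a symmetric hyperbolic system.

The only nonlocal term is $P$. It is constant in space. It is also Lipschitz in the $L^2$ norm of the unknowns on Sobolev-bounded sets with uniformly nondegenerate frame. The standard iteration for such systems [22] therefore gives existence, uniqueness, continuous dependence and the continuation criterion. The frame stays nondegenerate while $K$ is bounded.

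It remains to recover the Einstein equations. Define $h$ by declaring $e_i$ orthonormal. Its connection coefficients obey the same pointwise linear equation (8) as $\gamma$, with the same initial values, so the two agree. The total stress tensor is conserved, because $P$ depends only on $t$ and $\partial_t$ is geodesic.

Set $\mathcal B=\mathcal C+\nabla_lZ_l$ and $\mathcal S_{ij}=\nabla_{(i}Z_{j)}$. The $00$, $0j$ and $ij$ components of the Einstein tensor minus the stress tensor are $\mathcal C$, $\mathcal M_j$ and $-\mathcal B\delta_{ij}-\mathcal S_{ij}$. The Bianchi identity and the equation for $Z$ give

$$\dot{\mathcal B}=-\nabla_j\mathcal M_j+\dots,\qquad \dot{\mathcal M}_j=-\nabla_j\mathcal B-\nabla_i\mathcal S_{ij}+\dots,\qquad \dot{\mathcal S}_{ij}=-2\nabla_{(i}\mathcal M_{j)}+\dots,$$

where the dots are linear in $\mathcal B,\mathcal M,Z,\nabla Z$. Korn's inequality bounds $\nabla Z$ by $\mathcal S$ and $Z$ in $L^2$. Hence

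$$\int_M\big(\mathcal B^2+|\mathcal M|^2+\tfrac12|\mathcal S|^2+|Z|^2\big)$$

satisfies a homogeneous Gronwall inequality and remains zero. So (2) and (3) hold. Then (4) holds, and with it the chosen law. ∎

## III. Evolution of the inhomogeneities

We pass to the metric $\hat h=a^{-2}h$ and the conformal time $\eta=\int_0^t dt/a$. A prime denotes $\partial_\eta$, and $\mathcal H=a'/a=\dot a$. Define

$$E_i=ae_i,\qquad \Gamma=a\gamma,\qquad V=av,\qquad k_{ij}=a(K_{ij}-H\delta_{ij}),$$

$$\tau=k_{ii},\qquad q=\tau^2-|k|^2,\qquad \omega=\rho_{r0}a^{-2}.$$

Then $\langle\tau\rangle=0$, $J'=\tau J$ and $\langle F\rangle'=\langle F'+\tau F\rangle$.

The tensor $k$ is the second fundamental form of the slices of $-d\eta^2+\hat h$. Hence (8) and (9) hold for $(E,\Gamma,V,k)$. The radiation equations are conformally invariant, so

$$A^0(u)W'+A^i(u)E_iW=L(u)[k,\Gamma]. \tag{11}$$

We write

$$a^2\varrho=\omega(1+f),\qquad a^2\pi_j=\omega f_j,\qquad a^2s_{ij}=\omega(\tfrac13\delta_{ij}+f_{ij}).$$

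The functions $f=f_{ii}$, $f_j$ and $f_{ij}$ are smooth in $W$ and vanish at $W=0$.

Next we introduce a scalar field $z$ and a function of time $\beta$ by

$$z=a^2\mu+\omega-3\mathcal H^2-2\mathcal H\tau,\qquad \beta=a^2(2\dot H+3H^2+P)+\tfrac13\omega .$$

These definitions give the exact averaged equations

$$3H^2=\langle\mu\rangle+\frac{\rho_{r0}}{a^4}-\frac{\langle z\rangle}{a^2},\qquad 2\dot H+3H^2=-P-\frac{\rho_{r0}}{3a^4}+\frac{\beta}{a^2}. \tag{12}$$

The constraints (2) become

$$z=\tfrac12(\hat R+q)-\omega f,\qquad \hat\nabla_ik_{ij}-\hat\nabla_j\tau=-\omega f_j, \tag{13}$$

and the first of Eqs. (3) becomes

$$k_{ij}'+2\mathcal Hk_{ij}=-\hat R_{ij}-\tau k_{ij}+\tfrac12(z-\beta)\delta_{ij}+\omega f_{ij}.$$

Averaging its trace, with $\langle\tau'\rangle=-\langle\tau^2\rangle$ and (13), yields

$$\beta=\tfrac13\langle2q-z-2\omega f\rangle. \tag{14}$$

Using (13) once more, we obtain

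$$k_{ij}'+2\mathcal Hk_{ij}=-\big(\hat R_{ij}-\tfrac12\hat R\delta_{ij}\big)-\tau k_{ij}+\tfrac12(q-z-\beta)\delta_{ij}+\omega(f_{ij}-f\delta_{ij}), \tag{15}$$

$$V_j'=-E_ik_{ij}+E_j\tau-2\omega f_j+(\text{terms bilinear in }k,\Gamma). \tag{16}$$

The principal part of the equations for $(k,\Gamma,V)$ is therefore the symmetric operator (10).

To find the equation for $z$, put $m=a^2\mu$, $p=a^2P$ and $\Theta=3\mathcal H+\tau$. The continuity and Raychaudhuri equations read

$$m'=-\mathcal H(m+3p)-\tau(m+p),\qquad \Theta'=-\mathcal H\tau-|k|^2-\tfrac12(m+3p)-\omega(1+f).$$

Since $z=m+\omega+3\mathcal H^2-2\mathcal H\Theta$, it follows that

$$z'=-\tau(m+p+2\mathcal H'-2\mathcal H^2)+2\mathcal H(|k|^2+\omega f).$$

The first bracket equals $z-\frac43\omega+\beta+2\mathcal H\tau$. Hence

$$z'=-\tau\big(z-\tfrac43\omega+\beta\big)-2\mathcal Hq+2\mathcal H\omega f. \tag{17}$$

The pressure has dropped out of (11) and (14)–(17). The fields

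$$U=(E,J,k,\Gamma,V,z,W)$$

feel the horizon term only through $a(\eta)$.

We call the initial values of $(e,k,W)$ the *shape* of the data. They are subject to $\langle\tau\rangle=\langle f\rangle=0$ and to the second of Eqs. (13). A shape can be combined with any initial Hubble rate $H_0$, the density $\mu$ then being fixed by the first constraint in (2). By (13), $U(0)$ does not depend on $H_0$. The size of a shape is

$$\varepsilon=\big(\|k\|+\|\gamma\|+\|R\|+\|W\|\big)_{t=0}.$$

Throughout, we fix an arbitrary number $B$ and consider shapes with $\|e\|\le B$ and $\sup J\le B$. Constants may depend on $M$, $B$ and the parameters $c_1,c_2,\rho_d,\rho_{m0},\rho_{r0}$.

The geometry need not be close to a homogeneous one. For any metric $h_1$ on $M$, the shape $h=L^2h_1$, $k=0$, $W=0$ has $\varepsilon=O(1/L)$, with $B$ independent of $L\ge1$.

**Lemma 2.** *For every $\eta_1>0$ there are $\varepsilon_0>0$ and $C$, independent of $H_0$, with the following property. If $\varepsilon\le\varepsilon_0$, then as long as $H\ge0$ and $\eta\le\eta_1$,*

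$$\|k\|+\|\Gamma\|+\|z\|+\|W\|+|\beta|\le C\varepsilon,\qquad \|E\|\le2B,\qquad \int\|k\|^2dN\le C\varepsilon^2. \tag{18}$$

The use of a finite conformal time goes back to Friedrich [13]. Its role for radiation on a fixed background was identified by Speck [23].

*Proof.* Let

$$\mathcal E=\|k\|^2+\tfrac12\|\Gamma\|^2+\|V\|^2+\|z\|^2+\sum_{|I|\le3}\int_M X^IW\cdot A^0X^IW .$$

By (13), $\mathcal E(0)\le C\varepsilon^2$. Suppose that $\mathcal E\le\varepsilon_1^2\le1$ and $\|E\|\le2B$. Since $\omega\le\rho_{r0}$, Eq. (14) gives $|\beta|\le C\mathcal E^{1/2}$.

Apply $X^I$ to the equations for $k,\Gamma,V,z,W$. The highest derivatives cancel on integration by parts, by the symmetry of (10) and (11). The usual product and commutator inequalities bound every remaining term without a factor $\mathcal H$ by $C\mathcal E$. The factor $\mathcal H$, which need not be bounded, occurs only in the damping term of (15) and in the last two terms of (17). Therefore

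$$\mathcal E'+4\mathcal H\|k\|^2\le C(1+\mathcal H\omega)\,\mathcal E+C\mathcal H\|z\|\,\|k\|^2 .$$

Choose $\varepsilon_1$ so that the last term is at most $2\mathcal H\|k\|^2$. As $\int\mathcal H\omega\,d\eta\le\rho_{r0}/2$ and $\mathcal H\,d\eta=dN$, Gronwall's inequality gives

$$\mathcal E+\int\|k\|^2dN\le C\varepsilon^2 .$$

From $E_i'=-k_{ij}E_j$ we get $\|E\|\le Be^{C\varepsilon\eta_1}$. For small $\varepsilon$, both suppositions are strictly improved, so they hold throughout. ∎

Three consequences will be used while Lemma 2 applies.

* **Continuation.** By Lemma 1, the solution cannot end at a finite time unless $H$ is unbounded.
* **Loss of inhomogeneity.** The metric $a^{-2}h$ converges uniformly to a Riemannian metric, and everywhere on $M$

$$\Big|\frac{K_{ij}}H-\delta_{ij}\Big|\le\frac{C\varepsilon}{\dot a},\qquad \frac{|R_{ij}|}{H^2}\le\frac{C\varepsilon}{\dot a^2},\qquad \frac{|\mu-\langle\mu\rangle|}{H^2}\le\frac{C\varepsilon}{\dot a}+\frac{C\varepsilon}{\dot a^2}. \tag{19}$$

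* **Completeness.** The spatial momentum $\mathbf p$ of a causal geodesic obeys $|(\ln a|\mathbf p|)'|\le|k|$, so it is bounded. If the solution exists for all $t\ge0$, it is therefore future causally geodesically complete.

To resolve a saddle point, a bound on $\langle z\rangle$ is not enough. We must know how $\langle z\rangle$ changes with the expansion history. Write $Y=H^2$, and let $\Delta$ denote the difference between two solutions at the same value of $N$.

**Lemma 3.** *Let two solutions with the same $\rho_{r0}$ and shapes of size at most $\varepsilon$ satisfy the hypotheses of Lemma 2. Suppose that both have $H\ge H_{\min}>0$ on $[0,N]$. Then, with $C$ depending also on $H_{\min}$ but not on $N$,*

$$|\Delta\langle z\rangle(N)|\le C\|\Delta U(0)\|_0+C\varepsilon\int_0^Ne^{-n}|\Delta Y(n)|\,dn. \tag{20}$$

*Proof.* Use $N$ as time, and put $r=1/\mathcal H=e^{-N}Y^{-1/2}$. The system takes the form

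$$\partial_NU=r\,\mathcal A(U)+\mathcal N(U).$$

The term $\mathcal N$ has only two nonzero components: $-2k$ in the equation for $k$, and $-2q+2\omega f$ in the equation for $z$. Neither $\mathcal A$ nor $\mathcal N$ contains $Y$, and $\omega=\rho_{r0}e^{-2N}$ is the same for both solutions. By (18), $\|\mathcal A(U)\|_0\le C\varepsilon$. Also,

$$r\le Ce^{-N},\qquad |\Delta r|\le Ce^{-N}|\Delta Y|,\qquad |\Delta\beta|+|\Delta\langle z\rangle|\le C\|\Delta U\|_0 .$$

Let $D$ be the $L^2$ norm of $\Delta U$, with the weights used in $\mathcal E$ for the first solution and unit weights for $E$ and $J$. Let $\kappa$ be the sum of $\|k\|$ over the two solutions. Subtract the equations and integrate the symmetric principal part by parts. All coefficients are bounded in $C^1$, so

$$\tfrac12\partial_ND^2+2\|\Delta k\|_0^2\le Ce^{-N}D^2+C\kappa\|\Delta k\|_0\|\Delta z\|_0+C\varepsilon e^{-N}|\Delta Y|\,D .$$

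The middle term on the right is at most $2\|\Delta k\|_0^2+C\kappa^2D^2$. By (18), $e^{-N}+\kappa^2$ has a bounded integral. Gronwall's inequality now gives (20). ∎

## IV. Dark energy with $p_c=-\rho_c$

We begin with the vacuum law (5), in the range $1+3c_1-6c_2>0$ where the radiation point of [4] has positive density. This range implies $c_2<2/3$. Set

$$H_d^2=\frac{\rho_d}{3(1-c_1)},\qquad \alpha=\frac{3(1-c_1)}{2-3c_2}.$$

While $H>0$, Eqs. (5) and (12) give

$$\frac{dY}{dN}+2\alpha Y=\frac{2}{2-3c_2}\Big(\rho_d-\frac{\rho_{r0}}{3a^4}+\frac{\beta}{a^2}\Big). \tag{21}$$

For $\beta=0$ we recover the Friedmann orbits

$$Y_F=H_d^2+Aa^{-2\alpha}+\frac{\rho_{r0}\,a^{-4}}{3(1+3c_1-6c_2)} .$$

Those with $A>0$ leave the radiation point in the direction of the matter point.

**Theorem 1.** *Fix such an orbit with $A>0$. Suppose that $\rho_d>0$, or that $\rho_d=0$ and $c_1-c_2>1/3$. Every solution with the same $H_0$ and sufficiently small $\varepsilon$ expands forever and is future causally geodesically complete. It satisfies (19) with $\dot a\to\infty$, and $Y/Y_F=1+O(\varepsilon)$ uniformly in $N$. In the first case $H\to H_d$. In the second, $Ha^\alpha$ tends to a positive constant.*

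*Proof.* Put $\sigma=0$ in the first case and $\sigma=\alpha$ in the second, where $c_1-c_2>1/3$ means $\alpha<1$. Then $Y_F\ge be^{-2\sigma N}$ for some $b>0$.

Apply Lemma 2 with $\eta_1=2\sqrt{2/b}/(1-\sigma)$. While it applies, (21) gives

$$|Y-Y_F|\le C\varepsilon\int_0^Ne^{-2\alpha(N-n)-2n}\,dn\le C\varepsilon e^{-2\sigma N}.$$

So $Y\ge\frac12be^{-2\sigma N}$ for small $\varepsilon$, and $\eta=\int e^{-N}Y^{-1/2}dN\le\eta_1/2$. The hypotheses of Lemma 2 can therefore never fail. Since $H$ is bounded, the solution is global. The limits follow by integrating (21). ∎

## V. $\Omega_d=0$ and conserved $\Omega_c$

From now on we use the conserved law (6), and write

$$\nu=\frac{1-c_1}{c_2}.$$

For any $\rho_d\ge0$, Eqs. (6) and (12) give

$$\dot H=\nu H^2-\frac{S}{3c_2},\qquad S=\rho_d+\frac{\rho_{m0}}{a^3}+\frac{\rho_{r0}}{a^4}-\frac{\langle z\rangle}{a^2}. \tag{22}$$

While $H>0$, this integrates to

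$$e^{-2\nu N}Y(N)=H_0^2-\frac2{3c_2}\int_0^Ne^{-2\nu n}S\,dn. \tag{23}$$

In a flat Friedmann universe $z=0$, and the right side tends to zero exactly when $H_0^2$ equals

$$H_F^2=\frac{\rho_d}{3(1-c_1)}+\frac{2\rho_{m0}}{6(1-c_1)+9c_2}+\frac{\rho_{r0}}{3(1-c_1)+6c_2}.$$

Suppose that Lemma 2 applies up to $a=\infty$ and that (23) has a limit $\lambda>0$. Then $H\sim\sqrt\lambda\,a^\nu$, so $a$ diverges at the finite time $t_f=\int_0^\infty dN/H$. Equations (19) and (22) give $\dot H/H^2\to\nu$ and, uniformly on $M$, $\Omega_c\to1$. By (12), $P/H^2\to-3-2\nu$. The spacetime scalar curvature is $\mu-3P$, and so

$$\frac{{}^{(4)}R}{H^2}\to12+6\nu\quad\text{uniformly on }M. \tag{24}$$

Every comoving observer thus meets a curvature singularity at the same proper time. We call this ending the *entropic Big Rip*.

**Theorem 2.** *Let $\rho_d=0$ and $H_0>H_F$. Every solution with sufficiently small $\varepsilon$ ends in the entropic Big Rip.*

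*Proof.* Put $b=H_0^2-H_F^2$ and apply Lemma 2 with $\eta_1=2\sqrt{2/b}$. For small $\varepsilon$, Eq. (23) gives

$$b/2\le e^{-2\nu N}Y\le H_0^2+C\varepsilon .$$

Hence $\eta\le\eta_1/2$, and the lemma keeps applying. As $H$ is bounded on bounded intervals of $N$, the solution reaches $a=\infty$, with $\lambda\ge b/2$. ∎

## VI. The case with $\Omega_d$ and a conserved $\Omega_c$

Now let $\rho_d>0$. The system written for this case in [4] sets $p_c=-\rho_c$ and reduces to

$$\frac{d\Omega_d}{dN}=\Omega_d(3\Omega_m+4\Omega_r).$$

Its whole $\Omega_d$ axis consists of fixed points, so it does not by itself produce a saddle.

The claimed pattern does appear in the conserved reading. For flat Friedmann metrics,

$$\frac{d\Omega_i}{dN}=\Big(\frac{2}{c_2}(c_1-1+\Omega_r+\Omega_m+\Omega_d)-n_i\Big)\Omega_i,\qquad (n_r,n_m,n_d)=(4,3,0).$$

The dark energy point $\Omega_d=1-c_1$ has eigenvalues $(-4,-3,2\nu)$. The entropic point $\Omega_c=1$ has eigenvalues $(-4-2\nu,-3-2\nu,-2\nu)$. The next theorem shows that inhomogeneities add no unstable direction to this saddle, and describes what happens on both sides of it.

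**Theorem 3.** *Let $0<c_1<1$, $c_2>0$, $\rho_d>0$ and $\rho_{m0},\rho_{r0}\ge0$, and assume the conserved law (6). There is $\varepsilon_0>0$ such that every shape of size $\varepsilon\le\varepsilon_0$ has a unique critical rate $H_*>0$ with the following properties.*

*(a) If $H_0>H_*$, the solution ends in the entropic Big Rip at a finite time $t_f$.*

*(b) If $H_0=H_*$, the solution expands forever and is future causally geodesically complete. It satisfies (19) and $H^2=H_d^2+O(a^{-2})$. Moreover, $\Omega_d\to1-c_1$ and $\Omega_c\to c_1$ uniformly on $M$.*

*(c) If $0<H_0<H_*$, the solution is smooth through a finite time $t_f$ at which $H=0$ and $\dot H<0$.*

*(d) The critical rates of two shapes satisfy $|\Delta H_*|\le C\|\Delta U(0)\|_0$, and*

$$H_*^2=H_F^2-\frac{\langle R\rangle_{t=0}}{6(1-c_1+c_2)}+O(\varepsilon^2). \tag{25}$$

*(e) As $H_0\to H_*$ from either side,*

$$t_f=\frac{c_2}{2(1-c_1)H_d}\,\ln\frac{H_d^2}{|H_0^2-H_*^2|}+O(1), \tag{26}$$

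*where the error is bounded uniformly over the shapes.*

*Proof.* **Step 1: the expansion takes a bounded conformal time.** Let $\eta_0=2(1+1/\nu)/H_d$ and apply Lemma 2 with $\eta_1=2\eta_0$. Take $\varepsilon_0$ so small that $|\langle z\rangle|\le\rho_d/2$. Then

$$\tfrac12\rho_d\le S\le S_+:=2\rho_d+\rho_{m0}+\rho_{r0}.$$

Since $\rho_d/3c_2=\nu H_d^2$, Eq. (22) gives

$$\dot H\le-\tfrac14\nu H_d^2\qquad\text{whenever }0\le H\le H_d/2. \tag{27}$$

The period with $H>H_d/2$ contributes at most $2/H_d$ to $\eta=\int da/(a^2H)$. Once $H\le H_d/2$, it stays so, and it reaches zero within a time $2/(\nu H_d)$. Thus $\eta\le\eta_0<\eta_1$. Lemma 2 therefore holds during the whole expansion, with constants independent of $H_0$.

**Step 2: there are three possible endings.** If $H$ ever reaches $H_d/2$ or less, (27) and the continuation criterion give the turnaround described in (c).

Otherwise $H>H_d/2$ throughout, and we claim that $a\to\infty$. This is clear if the solution is global. If it ends at a finite time, $H$ is unbounded, and the claim follows from $H\le H_0a^\nu$. So (23) has a limit $\lambda\ge0$, and

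$$Y=\lambda a^{2\nu}+\frac2{3c_2}\int_N^\infty e^{-2\nu(n-N)}S\,dn=\lambda a^{2\nu}+H_d^2+O(a^{-2}). \tag{28}$$

If $\lambda>0$, we have the entropic Big Rip. If $\lambda=0$, then $H$ is bounded, the solution is global, and the consequences of Lemma 2 give all the properties in (b). In this last case we call the solution critical.

**Step 3: a critical solution exists.** Fix the shape and vary $H_0$. A turnaround occurs exactly when $H<H_d/2$ at some time of the expansion.

Define $H_+>H_d$ by $3(1-c_1)H_+^2=S_+$. Once $H>H_+$, Eq. (22) makes $H$ increase. Hence the Big Rip occurs exactly when $H>H_+$ at some time of the expansion.

By continuous dependence, both conditions define open sets of $H_0$. These sets are disjoint and nonempty, so they cannot cover $(0,\infty)$. Let $H_*$ be a value outside both, and let $Y_*(N)$ be the corresponding critical solution. By (28), $Y_*$ is bounded and $Y_*\ge H_d^2/2$.

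**Step 4: comparison.** Consider two solutions on an interval $[0,N]$ where both have $H\ge H_d/2$. Put

$$F(N)=e^{-2\nu N}\Delta Y(N).$$

By (23),

$$F(N)-F(0)=\frac2{3c_2}\int_0^Ne^{-(2\nu+2)n}\Delta\langle z\rangle\,dn .$$

Lemma 3 gives

$$|\Delta\langle z\rangle(n)|\le C\|\Delta U(0)\|_0+C\varepsilon e^{2\nu n}\sup_{[0,n]}|F| .$$

Therefore $|F(N)-F(0)|\le C\|\Delta U(0)\|_0+C\varepsilon\sup_{[0,N]}|F|$. For small $\varepsilon$, we can absorb the supremum and obtain

$$|F(N)-F(0)|\le C\|\Delta U(0)\|_0+C\varepsilon|F(0)|. \tag{29}$$

Apply this to an arbitrary solution and the critical solution of the same shape, so that $\Delta U(0)=0$. Write $d=H_0^2-H_*^2$. After decreasing $\varepsilon_0$, we have, as long as $Y\ge H_d^2/4$,

$$Y(N)=Y_*(N)+d\,\phi(N)\,e^{2\nu N},\qquad \tfrac12\le\phi\le\tfrac32. \tag{30}$$

If $d>0$, then $Y>Y_*$ persists and $\lambda\ge d/2$. If $d<0$, then either $Y<H_d^2/4$ initially, or (30) forces $Y$ down to $H_d^2/4$ because $Y_*$ is bounded. This proves (a), (b), (c) and the uniqueness of $H_*$.

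**Step 5: dependence on the shape.** For the critical solutions of two shapes, $F(N)\to0$. Then (29) gives $|F(0)|\le C\|\Delta U(0)\|_0$, which is the Lipschitz bound.

To obtain (25), average (17) and the radiation energy equation

$$f'+\tau(1+f)+\hat\nabla_jf_j+k_{ij}\big(\tfrac13\delta_{ij}+f_{ij}\big)=0 .$$

The results are

$$\frac{d\langle z\rangle}{dN}=-2\langle q\rangle+2\omega\langle f\rangle,\qquad \langle f\rangle'=-\langle k_{ij}f_{ij}\rangle .$$

Since $\langle f\rangle$ vanishes initially and $\eta\le\eta_0$, we have $\langle f\rangle=O(\varepsilon^2)$. By (18), $\int|\langle q\rangle|\,dN=O(\varepsilon^2)$. Together with (13), this shows that

$$\langle z\rangle=\tfrac12\langle R\rangle_{t=0}+O(\varepsilon^2)$$

at all times. Inserting this in (23), with $N\to\infty$ and $\lambda=0$, gives (25).

**Step 6: duration of the dark energy epoch.** For $0<|d|\le H_d^2/8$, define $N_d$ by

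$$|d|\,e^{2\nu N_d}=H_d^2/8 .$$

On $[0,N_d]$, Eq. (30) keeps $Y$ above $H_d^2/4$. With (28), it also gives

$$|Y^{-1/2}-H_d^{-1}|\le C\big(e^{-2N}+e^{2\nu(N-N_d)}\big).$$

The time taken to reach $N_d$ is therefore $N_d/H_d+O(1)$.

If $d>0$, then $Y\ge\frac1{16}H_d^2e^{2\nu(N-N_d)}$. The Big Rip follows within a further time $4/(\nu H_d)$.

If $d<0$, then $Y\le\sup Y_*-\frac1{16}H_d^2e^{2\nu(N-N_d)}$ while (30) holds. So $H$ reaches $H_d/2$ after a bounded number of further e-folds, which takes a bounded time. By (27), it then vanishes within a time $2/(\nu H_d)$.

In both cases $t_f=N_d/H_d+O(1)$, which is (26). ∎

Thus, among weakly inhomogeneous data, those leading to de Sitter expansion form the graph of a Lipschitz function over the shapes. This graph is the common boundary of the Big Rip data and the turnaround data.

The theorem also gives the ordering of the epochs. Let $\rho_{r0}\gg\rho_{m0}\gg\rho_d$, and take $\varepsilon$ small and $H_0$ slightly above $H_*$. By (28) and (30), the universe passes through

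$$\text{radiation}\ \to\ \text{matter}\ \to\ \text{dark energy}\ \to\ \text{entropic force},$$

and the third epoch can be made arbitrarily long. The coefficient in (26) is independent of the topology, of the inhomogeneity and of the amounts of matter and radiation. The same kind of logarithmic law is familiar from type I critical collapse [24].

## VII. Conclusion

We have carried the fixed point analysis of the entropic force universe from flat Friedmann metrics to the nonlinear Einstein equations without symmetry.

When the horizon term acts as a vacuum energy, the dark energy attractor survives small inhomogeneities. So does the accelerating scaling solution without dark energy. When the horizon term is conserved and dark energy is absent, the entropic Big Rip is stable.

When a conserved horizon term and dark energy are both present, de Sitter expansion is a threshold of codimension exactly one. Faster initial expansion leads to the Big Rip and slower expansion leads to a turnaround. To first order, inhomogeneities move the threshold only through the mean initial scalar curvature, and they leave the leading lifetime law unchanged.

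These statements concern the extension of Sec. II, with irrotational geodesic matter and a spatially uniform entropic pressure. They do not cover local expansion laws such as that of [10], large values of $\varepsilon$, or the collapse after the turnaround. They are results about the dynamics, and they do not alter the observational objections to models without a constant term [6,8].
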